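\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}

\begin{document}

\title{Existence and stability of self-similar fingering patterns for the Hele-Shaw and Muskat problems with injection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Computations and experiments of Li, Lowengrub, Fontana and Palffy-Muhoray indicate that a bubble with surface tension, injected into a Hele-Shaw cell at a rate proportional to $t^{-1/3}$, can approach a non-circular self-similar shape that does not depend on the initial data. We prove that such shapes exist and that they can be attractors. For every $k\ge3$ there is a range of viscosity ratios and injection rates in which an open and dense set of nearly circular interfaces converges to a $k$-fold pattern. For $k=3$ the range includes the one-phase problem. We also construct steep patterns for every large injection rate, patterns that rotate as they grow, and non-spherical self-similar solutions in three dimensions, where the rate is constant.
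\end{abstract}

\section{Introduction}

We study the two-phase Hele-Shaw, or Muskat, problem with surface tension and a point source:
\begin{equation}\label{HS}
\left\{\begin{array}{ll}
\mu_-u_-=-\nabla p_-,\quad \operatorname{div}u_-=2\pi q(t)\delta_0 & \text{in }\Omega(t),\\
\mu_+u_+=-\nabla p_+,\quad \operatorname{div}u_+=0 & \text{in }\R^2\setminus\overline{\Omega(t)},\\
p_--p_+=\gamma\kappa,\quad V=u_-\cdot\nu=u_+\cdot\nu & \text{on }\pa\Omega(t),
\end{array}\right.
\end{equation}
with $u_+\to0$ at infinity. The bounded domain $\Omega(t)$ contains the origin, and $\nu$, $\kappa$, $V$ are the outer normal, the curvature and the normal velocity of its boundary. We assume $\gamma>0$, $q>0$ and $\mu_+>\mu_-\geq0$, so that
\[
A=\frac{\mu_+-\mu_-}{\mu_++\mu_-}\in(0,1].
\]
The case $A=1$ is the one-phase problem. It describes air injected into oil, and also the quasi-static growth of a crystal in an undercooled melt.

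The purpose of this work is to find solutions of \eqref{HS} that grow without changing their shape and are not discs, and to show that some of these shapes are selected by the dynamics.

An expanding circle is subject to the instability of Saffman and Taylor \cite{ST} and of Mullins and Sekerka \cite{MS}. See Paterson \cite{Pat} for the linear theory and Miranda and Widom \cite{MW} for the formal coupling of modes. At a constant rate of injection one observes fingers that split repeatedly. Injection and surface tension stay in balance only if $q$ is proportional to $t^{-1/3}$. This law was used to compute self-similar fingers in a wedge \cite{BKLR,BHMC}. For crystals, the corresponding regime was studied by Cristini and Lowengrub \cite{CL}, and closed self-similar curves were computed by Li, Lowengrub, Leo and Cristini \cite{LLLC}.

In 2009, Li, Lowengrub, Fontana and Palffy-Muhoray \cite{LLFP} reported, from simulations and experiments, that under this law the rescaled bubble tends to a symmetric shape determined by the injection constant and not by the initial interface. More recently Xiao, Feng, Liu and Zhao \cite{XFLZ} wrote the shape equation as a nonlinear eigenvalue problem and solved a discretization of it by a quasi-Newton method. They found that threefold shapes require a larger flux than linear theory predicts, and $k$-fold shapes with $k\ge4$ a smaller one. To our knowledge, neither the existence of a non-circular shape of this kind nor its attractivity has been proved.

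The exact and rigorous results that we know concern other situations. Without surface tension, the one-phase problem has self-similar ellipses and some explicit singular solutions \cite{AMZ}. Local well-posedness with surface tension is classical \cite{ES}. Convergence to a circle is known for the injection of a viscous drop, which is the stable configuration \cite{CCS}, and for bubbles driven by gravity \cite{GGPS}. Self-similar solutions with an unbounded interface, issuing from a corner or a cone, were constructed in \cite{GGNP,AP,WY}. Ehrnstr\"om, Escher and Matioc \cite{EEM} described the periodic fingers that are held at rest by gravity and capillarity. These will appear below as a limiting case.

Here we prove existence for every symmetry $k\geq3$ and for every large injection constant. We prove attractivity, under perturbations with no symmetry, just beyond the first instability of the circle. We also obtain the dichotomy between $k=3$ and $k\ge4$ observed in \cite{XFLZ}.

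\subsection{The contour equation in self-similar variables}

Fix $J>0$ and put
\[
\ell(t)=(3Jt)^{1/3},\qquad q=\ell\dot\ell=\frac J\ell,\qquad \tau=\log\ell,\qquad \sigma=\frac{\gamma}{(\mu_++\mu_-)J}.
\]
Thus fast injection means small $\sigma$. We use the conformal coordinates $x=\ell e^{y+i\theta}$, with $\theta\in\T=\R/2\pi\mathbb Z$, and we write the interface as $y=h(\theta,\tau)$. Its curvature is $\kappa(h)/\ell$, where
\begin{equation}\label{kappa}
\kappa(h)=e^{-h}\left[(1+h'^2)^{-1/2}-h''(1+h'^2)^{-3/2}\right].
\end{equation}
Let $\langle f\rangle$ be the mean of $f$ and let $\Pi f=f-\langle f\rangle$. Given $n$ with mean zero, let $\psi$ be harmonic with finite Dirichlet energy in $\{y<h\}$, and let $\psi_y-h'\psi_\theta=n$ on $y=h$. We set $N(h)n=\Pi(\psi|_{y=h})$.

The velocities have the form $u_\pm=q\nabla_x(y+\psi_\pm)$, with $\psi_\pm$ bounded and harmonic on the two sides of the interface. The flux across an element $d\theta$ of the interface is $q(1+n)\,d\theta$, where $n=\pa_y\psi_\pm-h'\pa_\theta\psi_\pm$. It must equal $\pa_t(\ell^2e^{2h}/2)\,d\theta=qe^{2h}(1+h_\tau)\,d\theta$. Up to constants, the traces are $\psi_-=N(h)n$ and, by reflection, $\psi_+=-N(-h)n$, and the pressure condition reads
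\[
Ah+\tfrac{1+A}2\psi_+-\tfrac{1-A}2\psi_-=\sigma\kappa(h).
\]
Hence \eqref{HS} is equivalent to
\begin{equation}\label{contour}
n=e^{2h}(1+h_\tau)-1,\qquad\langle n\rangle=0,\qquad M(h)n=\Pi\big(Ah-\sigma\kappa(h)\big),
\end{equation}
where $M(h)=\frac{1+A}2N(-h)+\frac{1-A}2N(h)$. Solving for $h_\tau$, we get
\begin{equation}\label{evol}
h_\tau=F(h):=e^{-2h}\left[1+M(h)^{-1}\Pi\big(Ah-\sigma\kappa(h)\big)\right]-1.
\end{equation}
This equation is autonomous, and it commutes with translations and reflections in $\theta$. The expanding circle is $h=0$.

A \emph{pattern} is a nonconstant solution of \eqref{contour} that is independent of $\tau$. It gives a solution $\Omega(t)=\ell(t)\Omega_0$ of \eqref{HS}. We call it $k$-fold if its minimal period is $2\pi/k$.

\subsection{Function spaces}

We write $\|f\|_s^2=\sum_m(1+m^2)^s|\hat f(m)|^2$ for the norm of $H^s=H^s(\T)$. The subspace of functions with mean zero is $H_0^s$, and $\Lambda=|\pa_\theta|$. Analytic always means real analytic. The first lemma is proved by the usual flattening of the boundary, as in \cite{NR}.

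\begin{lemma}\label{lemN}
The map $h\mapsto N(h)$ is analytic from $W^{1,\infty}$ to $\mathcal L(H_0^{-1/2},H_0^{1/2})$. It is also analytic from a neighborhood of $0$ in $H^{7/2}$ to $\mathcal L(H^2_0,H^3_0)$, and $N(0)=\Lambda^{-1}$.
\end{lemma}

\begin{proof}
Let $\mathcal V^r$ be the space of functions $v$ on $\T\times(-\infty,0)$, modulo constants, with $\nabla v\in H^r(\T;L^2(-\infty,0))$. By Fourier series, the trace is bounded from $\mathcal V^r$ to $H_0^{r+1/2}$, and the map
\[
n\mapsto v_n=\sum_{m\neq0}|m|^{-1}\hat n(m)e^{|m|y+im\theta}
\]
is bounded from $H_0^{r-1/2}$ to $\mathcal V^r$. The function $v(\theta,y)=\psi(\theta,y+h(\theta))$ is characterized by
\[
\iint(I+\mathsf D)\nabla v\cdot\nabla w=\int_\T n\,w(\cdot,0)\quad\text{for all }w\in\mathcal V^0,\qquad
\mathsf D=\begin{pmatrix}0&-h'\\-h'&h'^2\end{pmatrix}.
\]
This says that $(I+T(h))v=v_n$, where $\nabla T(h)v$ is the orthogonal projection of $\mathsf D\nabla v$ onto gradients. The operator $T(h)$ is a polynomial in $h'$, and $I+\mathsf D$ is uniformly positive definite. So $I+T(h)$ is invertible on $\mathcal V^0$, which gives the first claim.

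The projection commutes with translations in $\theta$, and $H^{5/2}$ acts by multiplication on $H^{5/2}(\T;L^2)$. Therefore $T(h)$ is small on $\mathcal V^{5/2}$ when $\|h\|_{7/2}$ is small. A Neumann series gives the second claim.
\end{proof}

In particular $M(h)^{-1}\in\mathcal L(H_0^3,H_0^2)$ is analytic for small $h\in H^{7/2}$. So $F$ is analytic in $(h,A,\sigma)$, for $h$ near $0$ in $H^5$, with values in $H^2$. Its derivative $L=DF(0)$ is the Fourier multiplier
\begin{equation}\label{lambda}
\lambda_m=A|m|-2-\sigma|m|(m^2-1).
\end{equation}

\begin{lemma}\label{lemtame}
Let $\cN(h)=F(h)-Lh$. If $h,f\in H^5$ are small in $H^{7/2}$, then
\[
\|\cN(h)-\cN(f)\|_2\le C\big(\|h\|_{7/2}+\|f\|_{7/2}\big)\|h-f\|_5+C\big(\|h\|_5+\|f\|_5\big)\|h-f\|_{7/2},
\]
uniformly for bounded $\sigma$.
\end{lemma}

\begin{proof}
We have $\kappa(h)'=a_3h'''+a_2h''+a_1h'+a_0(h'')^2$, where the $a_j$ are analytic functions of $(h,h')$. Since $\Pi\kappa=\pa_\theta^{-1}\Pi\kappa'$, we can write
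\[
F(h)=T_1(h)h+T_2(h)(h'')^2.
\]
Here $T_1(h)\in\mathcal L(H^5,H^2)$ and $T_2(h)\in\mathcal L(H^2)$ are analytic for small $h\in H^{7/2}$, and $T_1(0)=L$. The estimate follows from the Lipschitz continuity of $T_1$ and $T_2$ and from $\|f''g''\|_2\le C\|f\|_5\|g\|_{7/2}+C\|f\|_{7/2}\|g\|_5$.
\end{proof}

\subsection{Main results and plan of the paper}

For $k\ge3$ we use the notation
\[
B=Ak,\qquad\sigma_k=\frac{Ak-2}{k(k^2-1)},\qquad A_k^*=\frac{7k^2-1}{3k^3}\in\Big(\frac2k,1\Big),
\]
and, when $A>A_k^*$,
\begin{equation}\label{G}
\begin{aligned}
b_k&=\frac{(B-4)(k^2-1)}{4(3k^2B-7k^2+1)},\\
G_k&=\frac{(B-2)(3k^2-5)}8-\frac{k^2-2}2+b_k\left[2(B-1)+\frac{(B-2)(7k^2-1)}{2(k^2-1)}\right].
\end{aligned}
\end{equation}
Section \ref{secexist} contains the proof of the following result.

\begin{theorem}\label{thmexist}
Let $k\ge3$ and $A_k^*<A\le1$. There is an analytic curve $a\mapsto(h_a,\sigma(a))\in H^5\times\R$ such that, for small $a\neq0$, $h_a$ is an even, smooth, strictly convex $k$-fold pattern for $\sigma=\sigma(a)$. Moreover
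\[
h_a=a\cos k\theta+a^2\Big(b_k\cos2k\theta-\frac12\Big)+O(a^3),\qquad
\sigma(a)=\sigma_k+\frac{G_k}{k(k^2-1)}\,a^2+O(a^4).
\]
If $A=1$, then $G_3=-30/19$ and $G_k>0$ for all $k\ge4$.
\end{theorem}

As $J$ increases, the mode $k$ is the first to become unstable when $A$ belongs to
\[
I_k=\Big(\frac6{2k+1},\frac6{2k-1}\Big)\cap(0,1].
\]
Our main result, proved in Section \ref{secstab}, describes what happens next.

\begin{theorem}\label{thmstab}
Let $k\geq3$ and $A\in I_k$. If $k=4$, assume also that $A\le4/5$. Then $G_k<0$, and there are $\delta,\eta>0$ with the following property. Let $\sigma_k-\eta<\sigma<\sigma_k$, and let $h^\sigma$ be the pattern $h_a$ with $a>0$ and $\sigma(a)=\sigma$.
\begin{enumerate}
\item If $\|h^0\|_{7/2}<\delta$, then \eqref{evol} has a solution $h\in C([0,\infty);H^{7/2})\cap L^2_{\rm loc}([0,\infty);H^5)$ with $h(0)=h^0$. It stays small in $H^{7/2}$, and it is unique among such solutions.
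\item As $\tau\to\infty$, this solution converges in $H^{7/2}$ either to $0$ or, at an exponential rate, to a rotation $h^\sigma(\cdot-\theta_0)$ of the pattern.
\item The data for which the limit is $0$ form a relatively closed set, which contains at most one point of each plane $f+\operatorname{span}\{\cos k\theta,\sin k\theta\}$.
\end{enumerate}
In particular, an open and dense subset of the ball $\|h^0\|_{7/2}<\delta$ is attracted to the rotations of $h^\sigma$.
\end{theorem}

For example, take the one-phase problem with $J$ slightly larger than $24\gamma/\mu_+$. Then for a generic nearly circular bubble, $\Omega(t)/\ell(t)$ converges at a power rate in $t$ to a threefold shape. Only the orientation of the limit depends on the data.

The next theorem, proved in Section \ref{seclarge}, is not restricted to small slopes or to a neighborhood of the values $\sigma_k$. Let
\[
\mathcal I(s)=\int_0^{\pi/2}\frac{1-2s\sin^2\phi}{\sqrt{1-s\sin^2\phi}}\,d\phi,\qquad\beta_*=\frac{\pi}{2\mathcal I(1/2)}=1.854\ldots
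\]

\begin{theorem}\label{thmlarge}
Let $0<A\le1$ and let $K\subset(1,\beta_*)$ be compact. There is $k_0$ such that a smooth $k$-fold pattern exists whenever $k\ge k_0$ and $k\sqrt{\sigma/A}\in K$. Consequently, as $\sigma\to0$ there are at least $(\beta_*-1-o(1))\sqrt{A/\sigma}$ mutually non-congruent patterns. The largest of their slopes $\|h'\|_{L^\infty}$ tends to infinity.
\end{theorem}

Although \eqref{HS} is invariant under reflections, a growing shape can rotate. This is shown in Section \ref{secrot}.

\begin{theorem}\label{thmrot}
Let $k\ge3$. For every small $\ep\neq0$ there are $A=A_k^*+O(\ep^2)$, $\sigma=\frac1{3k^3}+O(\ep^2)$, $c\ne0$ and a smooth $2\pi/k$-periodic function $h$ such that $h(\theta-c\tau)$ solves \eqref{contour}. With $B_*=kA_k^*$,
\[
h=\ep\Big(\cos k\theta-\sqrt{\tfrac{4-B_*}{2(5B_*-4)}}\,\sin2k\theta\Big)+O(\ep^2),\qquad
c=-\frac\ep k\sqrt{\tfrac{(5B_*-4)(4-B_*)}8}+O(\ep^2).
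\]
Thus $\Omega(t)=\ell(t)^{1+ic}\,\Omega_0$, where $\Omega_0\subset\C$ is strictly convex and has no axis of symmetry.
\end{theorem}

In $\R^3$ the self-similar regime is that of a \emph{constant} flux $4\pi J$. The one-phase problem asks for a bounded harmonic function $\varphi$ outside $\Omega(t)$ such that
\begin{equation}\label{3d}
\mu_+\varphi=\gamma\kappa,\quad V=\pa_\nu\varphi\quad\text{on }\pa\Omega(t),\qquad\int_{\pa\Omega(t)}\pa_\nu\varphi=4\pi J.
\end{equation}
Now $\kappa$ is the sum of the principal curvatures and $\sigma=\gamma/(\mu_+J)$. In Section \ref{sec3d} we prove:

\begin{theorem}\label{thm3d}
Let $l\ge3$. Let $\mathcal G\subset O(3)$ be a closed subgroup whose invariant spherical harmonics of degree $l$ form a line. Then a curve of solutions $\Omega(t)=\ell(t)\Omega_0$ of \eqref{3d} bifurcates from the ball at
\[
\sigma=\frac{l-2}{(l-1)(l+1)(l+2)}.
\]
The domains $\Omega_0$ are $\mathcal G$-invariant, strictly convex, of class $C^{4,1/2}$, and are not balls.
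\end{theorem}

This covers bodies of revolution for every $l\geq3$, and tetrahedral, cubic and icosahedral shapes for $l=3,4,6$. For the corresponding fluxes, the growth of a crystal from a point is not unique.

\begin{rem}
We prove only part of the picture proposed in \cite{LLFP}. The attractivity of patterns of finite amplitude, in particular of those with $k\ge4$ in the one-phase problem, remains open, and so does the behavior of large data. We make no claim about the stability of the solutions in Theorems \ref{thmlarge}, \ref{thmrot} and \ref{thm3d}.
\end{rem}

The planar solutions are first constructed in Sobolev spaces. Their smoothness and convexity are established in Section \ref{secreg}. The same scheme, bifurcation of a polar graph followed by a bootstrap on the term of highest order, is used for rotating patches in \cite{CCG}.

\section{Existence near the circle}\label{secexist}

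We prove Theorem \ref{thmexist} with the analytic form of the theorem of Crandall and Rabinowitz \cite{CR}, which is the following. Let $\mathcal F:X\times\R\to Y$ be a map between Banach spaces, analytic near $(0,\sigma_0)$, with $\mathcal F(0,\sigma)=0$. Assume that $D_h\mathcal F(0,\sigma_0)$ has kernel $\R e$, that its range is closed and has codimension one, and that $\pa_\sigma D_h\mathcal F(0,\sigma_0)e$ is not in the range. Then the zeros near $(0,\sigma_0)$ with $h\neq0$ are the points $a\ne0$ of an analytic curve $(ae+O(a^2),\sigma(a))$ through $(0,\sigma_0)$. The term $O(a^2)$ can be taken in any fixed closed complement of $\R e$.

There are four steps:
\begin{enumerate}
\item Verification of these hypotheses.
\item Expansion of $N(h)$.
\item Expansion of the equation and computation of $b_k$ and $G_k$.
\item The sign of $G_k$.
\end{enumerate}
We abbreviate $c_j=\cos jk\theta$.

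\subsection{Step 1}

Let $X$ and $Y$ consist of the even $2\pi/k$-periodic functions in $H^5$ and $H^2$. By symmetry, $F$ maps a neighborhood of $0$ in $X$ to $Y$. At $\sigma=\sigma_k>0$ we have
\begin{equation}\label{l2k}
\lambda_0=-2,\qquad\lambda_k=0,\qquad\lambda_{2k}=-\frac{2(3k^2B-7k^2+1)}{k^2-1},
\end{equation}
and $\lambda_{2k}<0$ because $A>A_k^*$. The function $\lambda_m/m=A-2/m-\sigma(m^2-1)$ is strictly concave for $m>0$. Hence $\lambda_{jk}<0$ for all $j\ge2$.

Since $\lambda_m\sim-\sigma|m|^3$, the kernel of $L$ in $X$ is $\R c_1$, and its range is the orthogonal complement of $c_1$ in $Y$. Finally $\pa_\sigma Lc_1=-k(k^2-1)c_1$. We obtain a curve $(h_a,\sigma(a))$ in which $a$ is the coefficient of $c_1$. Translation by $\pi/k$ changes $a$ into $-a$, so $\sigma(a)$ is even.

\subsection{Step 2}

Write $N(h)=\Lambda^{-1}+N_1(h)+N_2(h)+\cdots$, where $N_j$ is homogeneous of degree $j$. Then
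\[
M(h)=\Lambda^{-1}-AN_1(h)+N_2(h)+\cdots.
\]
For $m>0$, the harmonic function $e^{m(y+i\theta)}$ gives the exact identity
\[
N(h)\big[-i\pa_\theta e^{m(h+i\theta)}\big]=\Pi e^{m(h+i\theta)}.
\]
Let $\Pi_-$ be the projection onto negative frequencies. The terms of degree one and two in this identity are
\[
N_1(h)e^{im\theta}=2\Pi_-(he^{im\theta}),\qquad
N_2(h)e^{im\theta}=m\Pi_-(h^2e^{im\theta})+iN_1(h)\pa_\theta(he^{im\theta}).
\]
Taking real parts, we find
\begin{equation}\label{Nvalues}
N_1(1)=0,\quad N_1(c_1)c_1=N_1(c_1)c_2=0,\quad N_1(c_2)c_1=c_1,\quad N_2(c_1)c_1=\frac k4c_1.
\end{equation}

\subsection{Step 3}

We have $F(h)=0$ if and only if $\langle e^{2h}\rangle=1$ and
\begin{equation}\label{Psi}
\Psi(h):=M(h)\Pi e^{2h}-\Pi\big(Ah-\sigma\kappa(h)\big)=0.
\end{equation}
Terms that are quadratic in $c_1$ contain only the modes $0$ and $2k$. Together with $\langle e^{2h}\rangle=1$, this gives
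\[
h_a=ac_1+a^2\big(bc_2-\tfrac12\big)+O(a^3)
\]
for some $b$, with a remainder orthogonal to $c_1$. We expand $\Psi$ on a function of this form, for arbitrary $b$, $A$ and $\sigma$. From \eqref{kappa},
\[
\kappa(h)=1-(h+h'')+\Big(\frac{h^2}2+hh''-\frac{h'^2}2\Big)+\Big(-\frac{h^3}6-\frac{h^2h''}2+\frac{hh'^2}2+\frac32h'^2h''\Big)+\cdots.
\]
Using this and \eqref{Nvalues}, we get the following coefficients:
\[
\renewcommand{\arraystretch}{1.7}
\begin{array}{c|ccc}
&a\,c_1&a^2c_2&a^3c_1\\\hline
e^{2h}&2&2b+1&2b-1\\
M(h)\Pi e^{2h}&\frac2k&\frac{2b+1}{2k}&\frac{2b-1}k-2Ab+\frac k2\\
\kappa(h)&k^2-1&(4k^2-1)b-\frac{k^2-1}4&-\frac{7k^2-1}2b-\frac{(k^2-1)(3k^2-5)}8
\end{array}
\]
Thus the coefficients of $c_2$ and $c_1$ in $\Psi(h)$ are, respectively,
\begin{gather}
a^2\Big[-\frac{\lambda_{2k}}{2k}b+\frac1{2k}-\frac{\sigma(k^2-1)}4\Big]+O(a^3),\label{second}\\
-\frac{\lambda_k}ka+a^3\Big[b\Big(\frac2k-2A-\frac{\sigma(7k^2-1)}2\Big)+\frac{k^2-2}{2k}-\frac{\sigma(k^2-1)(3k^2-5)}8\Big]+O(a^4).\label{third}
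\end{gather}
Both vanish along the curve. By \eqref{l2k}, the first gives $b=b_k$. Since $\lambda_k=-k(k^2-1)(\sigma-\sigma_k)$, the second gives $k(k^2-1)(\sigma(a)-\sigma_k)=G_ka^2+O(a^3)$. The error is $O(a^4)$ because $\sigma(a)$ is even.

\subsection{Step 4}

Let $G_k^0$ be the sum of the first two terms of $G_k$ in \eqref{G}. The bracket in \eqref{G} is positive, and $b_k$ has the sign of $B-4$.

Take first $A=1$. For $k=3$ we get $G_3^0=-3/4$, $b_3=-2/19$ and $G_3=-30/19$. For $k\ge4$ we have $b_k\ge0$ and $G_k^0\ge\frac{3k^2-5}4-\frac{k^2-2}2>0$. With Section \ref{secreg}, this proves Theorem \ref{thmexist}. \qed

\begin{lemma}\label{lemsign}
Under the hypotheses of Theorem \ref{thmstab} we have $A>A_k^*$ and $G_k<0$. Moreover, at $\sigma=\sigma_k$ we have $\lambda_m<0$ for all integers $m\ne\pm k$.
\end{lemma}

\begin{proof}
For $A\in I_k$ we have $18/7<B<4$. Hence $A>A_k^*$ and $b_k<0$. We distinguish four cases.
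\begin{itemize}
\item If $k=3$, then $B\le3$ and $G_3^0\le-3/4$.
\item If $k=4$, then $B\le16/5$ and $G_4^0\le-11/20$.
\item If $k\ge6$, then $B<36/11$ and $G_k^0<(9-k^2)/44<0$.
\item If $k=5$, then $30/11<B<10/3$. So $G_5^0<1/6$, $b_5<-1/19$, and the bracket exceeds $38/11$. This gives $G_5<1/6-2/11<0$.
\end{itemize}
Next, $\lambda_0=-2$ and $\lambda_{1}=A-2$. For $m\ge2$ we have $\lambda_m=m(m^2-1)(\sigma_m-\sigma)$, where $\sigma_m=\frac{Am-2}{m(m^2-1)}$ satisfies
\[
\sigma_{m+1}-\sigma_m=\frac{6-(2m+1)A}{(m-1)m(m+1)(m+2)}.
\]
Therefore $\sigma_m$ has a strict maximum at $m=k$.
\end{proof}

\begin{rem}
Formula \eqref{G} admits two checks. For $k=2$ and $A=1$ it gives $b_2=1/2$ and $G_2=0$, as it must for the ellipses with $\sigma=0$. For $k=4$ and $A=1$, after rescaling to mean radius one, it gives the flux constant $30-78.75\,a^2+O(a^4)$. The slope fitted in \cite{XFLZ} over amplitudes up to $0.08$ is $-73.3$.
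\end{rem}

\section{Stability and selection}\label{secstab}

This section contains the proof of Theorem \ref{thmstab}, again in four steps:
\begin{enumerate}
\item Existence on a unit time interval.
\item Construction of a Lyapunov function near the circle, and global existence.
\item Convergence.
\item Description of the data that return to the circle.
\end{enumerate}
Let $P$ be the projection onto the modes $\pm k$ and let $Q=I-P$. We identify $z\in\C$ with the function $\Re(ze^{ik\theta})$. A dot denotes $d/d\tau$. By Lemma \ref{lemsign} there is $\alpha>0$ such that, for $\sigma$ near $\sigma_k$,
\begin{equation}\label{gap}
(Lv,v)_{7/2}\le-\alpha\|v\|_5^2\qquad\text{for all }v\in QH^5.
\end{equation}
We will often use that $|(f,g)_{7/2}|\le\|f\|_2\|g\|_5$. Constants denoted by $C$ depend only on $k$ and $A$.

\subsection{Step 1}

Let $Z=C([0,1];H^{7/2})\cap L^2(0,1;H^5)$. By \eqref{lambda} and the energy estimate, the solution of $\dot h=Lh+f$ satisfies $\|h\|_Z\le C\|h(0)\|_{7/2}+C\|f\|_{L^2H^2}$. By Lemma \ref{lemtame},
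\[
\|\cN(h)-\cN(\tilde h)\|_{L^2H^2}\le C\big(\|h\|_Z+\|\tilde h\|_Z\big)\|h-\tilde h\|_Z.
\]
For small $h^0$, the contraction principle gives a solution on $[0,1]$ with $\|h\|_Z\le C\|h^0\|_{7/2}$, which depends continuously on $h^0$. Since $\dot h\in L^2H^2$, the energy identities in $H^{7/2}$ used below are justified.

If two solutions are small in $H^{7/2}$, their difference $d$ satisfies
\[
\frac d{d\tau}\|d\|_{7/2}^2\le C\big(1+\|h\|_5^2+\|\tilde h\|_5^2\big)\|d\|_{7/2}^2,
\]
again by Lemma \ref{lemtame}. This gives uniqueness.

\subsection{Step 2}

The operator $L:QH^5\to QH^2$ is invertible. By the implicit function theorem there is an analytic $w(z,\sigma)\in QH^5$ such that
\[
QF(z+w)=0,\qquad\|w\|_5\le C|z|^2,\qquad\|D_zw\|\le C|z|.
\]
By the symmetries of $F$,
\[
F(z+w)=z\,g(|z|^2,\sigma),
\]
where $g$ is analytic and real valued, and $g(0,\sigma)=\lambda_k$. The curve of Theorem \ref{thmexist} satisfies $h_a=a+w(a,\sigma(a))$ and $g(a^2,\sigma(a))=0$. Hence $\pa_1g(0,\sigma_k)=G_k<0$.

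Fix a small $\rho>0$. If $\eta$ is small enough and $\sigma_k-\eta<\sigma<\sigma_k$, then $0<\lambda_k\le C\eta$ and $\pa_1g\le G_k/2$ for $|z|\le\rho$. Moreover $r\mapsto g(r^2,\sigma)$ has exactly one zero $r_\sigma$ in $(0,\rho]$. The functions $z+w(z,\sigma)$ with $|z|=r_\sigma$ are the rotations of $h^\sigma$.

Consider a solution with $\|h\|_{7/2}\le\rho$ and write
\[
h=z+w(z,\sigma)+v,\qquad z=Ph,\quad Pv=0.
\]
Then $|z|\le\rho$ and $\|v\|_{7/2}\le C\rho$. The equation becomes
\begin{equation}\label{zv}
\dot z=zg+PR,\qquad\dot v=Lv+QR-D_zw\,\dot z,
\end{equation}
where $R=\cN(h)-\cN(z+w)$. Since $\|h\|_5\le C|z|+\|v\|_5$, Lemma \ref{lemtame} gives $\|R\|_2\le C\rho\|v\|_5$. Define
\[
U(r)=-\int_0^rs\,g(s^2,\sigma)\,ds,\qquad\cE(h)=U(|z|)+\|v\|_{7/2}^2,\qquad\zeta=|zg|.
\]
From \eqref{gap} and \eqref{zv} we obtain $|\dot z|\le\zeta+C\rho\|v\|_5$ and
\begin{align}
\frac d{d\tau}U(|z|)&\le-\zeta^2+C\rho\,\zeta\|v\|_5,\notag\\
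\frac d{d\tau}\|v\|_{7/2}^2&\le-(2\alpha-C\rho)\|v\|_5^2+C\rho\,\zeta\|v\|_5.\label{vineq}
\end{align}
If $\rho$ was chosen small, it follows that
\begin{equation}\label{lyap}
\frac d{d\tau}\cE\le-\frac12\zeta^2-\alpha\|v\|_5^2.
\end{equation}
Now $\cE(h^0)\le C\delta^2$, while
\[
U(r)\ge-\frac{\lambda_k}2r^2+\frac{|G_k|}8r^4\ge\frac{|G_k|}{16}r^4-C\eta^2.
\]
So, as long as $\|h\|_{7/2}\le\rho$,
\[
|z|^4+\|v\|_{7/2}^2+\int_0^\tau\big(\zeta^2+\|v\|_5^2\big)\le C(\delta^2+\eta^2).
\]
For small $\delta$ and $\eta$ this keeps $\|h\|_{7/2}$ much smaller than $\rho$, and Step 1 can be repeated indefinitely. The solution is global, and
\begin{equation}\label{small}
\sup_{\tau\geq0}\|h\|_{7/2}^2+\int_0^\infty\big(\zeta^2+\|v\|_5^2\big)\,d\tau\le\ep^2,
\end{equation}
where $\ep\to0$ as $\delta,\eta\to0$.

\subsection{Step 3}

By \eqref{small}, $\dot z\in L^2(0,\infty)$. So $\zeta$ is uniformly continuous and square integrable, and it tends to zero. The function $\|v\|_{7/2}^2$ is integrable, and by \eqref{vineq} its derivative is at most $C\zeta^2$. So it tends to zero as well. Since $\zeta$ vanishes only at $|z|=0$ and $|z|=r_\sigma$, either $h\to0$ or $|z|\to r_\sigma$.

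In the second case we use that $r_\sigma$ is a nondegenerate minimum of $U$. For large $\tau$ we have $\zeta^2\ge c_\sigma(U(|z|)-U(r_\sigma))\geq0$ with $c_\sigma>0$. By \eqref{lyap}, $\cE-U(r_\sigma)$ decays exponentially. So do $\|v\|_{7/2}$ and $\int_\tau^\infty|\dot z|^2$. Summing over unit intervals, we see that $z$ converges exponentially to a point of the circle $|z|=r_\sigma$. This proves the second statement.

\subsection{Step 4}

We have $U(r_\sigma)<0=\cE(0)$. So a solution converges to a pattern if and only if $\cE$ becomes negative at some time. This is an open condition on $h^0$.

Now let $h$ and $\tilde h$ be two solutions whose difference $d$ satisfies $Qd(0)=0$ and $Pd(0)\ne0$. We must show that they cannot both tend to zero. Put
\[
\omega=\|h\|_{7/2}+\|\tilde h\|_{7/2}+\|v\|_5+\|\tilde v\|_5,
\]
and
\[
X=\|Pd\|_{7/2},\qquad\xi=\frac{\|Qd\|_{7/2}^2}{X^2},\qquad Y=\frac{\|Qd\|_5}X.
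\]
As long as $X>0$ and $\xi\le1$, Lemma \ref{lemtame} and \eqref{small} give
\[
\|\cN(h)-\cN(\tilde h)\|_2\le CX(\ep Y+\omega).
\]
We apply $P$ and $Q$ to the equation for $d$, and we use $\lambda_k>0$ and $\xi\le\sqrt\xi\le Y$. For small $\ep$ we get
\begin{align}
\frac d{d\tau}\log X&\ge\lambda_k-C(\ep Y+\omega),\label{logX}\\
\dot\xi&\le-2\alpha Y^2+CY(\ep Y+\omega)\le-\alpha Y^2+C\omega^2.\label{xi}
\end{align}
Since $Y^2\ge\xi$ and $\xi(0)=0$, \eqref{xi} and \eqref{small} imply $\xi\le C\ep^2<1$. They also bound $\int Y^2$ on bounded intervals, so $X$ cannot reach zero, by \eqref{logX}. Therefore \eqref{logX} and \eqref{xi} hold for all times.

Suppose that both solutions tend to zero. Then $T^{-1}\int_0^T\omega^2\to0$ as $T\to\infty$, and \eqref{xi} gives $T^{-1}\int_0^TY^2\to0$. By \eqref{logX},
\[
\liminf_{T\to\infty}\frac{\log X(T)}T\ge\lambda_k>0.
\]
This is impossible because $X$ is bounded. Theorem \ref{thmstab} is proved. \qed

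\section{Existence for large injection rates}\label{seclarge}

To prove Theorem \ref{thmlarge} we treat $\ep=1/k$ as a continuous parameter and perturb from $\ep=0$.

\subsection{Step 1}

Put $h(\theta)=\ep f(k\theta)$ and $S=\sigma k^2$, with $f$ even and $2\pi$-periodic. Rescaling both $\theta$ and $y$ shows that $N(h)[n(k\,\cdot)]=\ep\,(N(f)n)(k\,\cdot)$. Define
\begin{align*}
\Phi(f,\ep,S)={}&\Pi\left[Af+Se^{-\ep f}\Big(\frac{f''}{(1+f'^2)^{3/2}}-\frac\ep{(1+f'^2)^{1/2}}\Big)\right]\\
&-M(f)\Pi e^{2\ep f}+A\Big\langle\frac{e^{2\ep f}-1}{2\ep}\Big\rangle.
\end{align*}
The equation $\langle\Phi\rangle=0$ says that $\langle e^{2h}\rangle=1$, and $\Pi\Phi=0$ is \eqref{Psi}. By the first part of Lemma \ref{lemN}, $\Phi$ is analytic from the whole of $H^2_{\rm even}\times\R^2$ to $L^2_{\rm even}$. Since $f''(1+f'^2)^{-3/2}$ is a derivative,
\begin{equation}\label{elastica}
\Phi(f,0,S)=Af+\frac{Sf''}{(1+f'^2)^{3/2}}.
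\end{equation}

\subsection{Step 2}

The zeros of \eqref{elastica} are the capillary fingers studied in \cite{EEM}. We derive the facts that we need. Let $f(x;a)$ solve the differential equation with $f(0)=a>0$ and $f'(0)=0$. If $f'=\tan\vartheta$, there is the first integral
\[
\frac A{2S}f^2+1-\cos\vartheta=2s,\qquad s=\frac{Aa^2}{4S}.
\]
For $0<s<1/2$ the solution is periodic, and it decreases during the first half of its period. The substitution $f=a\cos\phi$ gives $\sin^2(\vartheta/2)=s\sin^2\phi$, and so the period is
\[
\mathcal T(a)=4\sqrt{S/A}\;\mathcal I(s).
\]
The derivative of $(1-2u)(1-u)^{-1/2}$ is $(u-\frac32)(1-u)^{-3/2}$. Hence $\mathcal I'<0$ and $\mathcal T'<0$. As $\mathcal I(0)=\pi/2$, for each $\sqrt{S/A}\in(1,\beta_*)$ there is exactly one $s\in(0,1/2)$ with $\mathcal T=2\pi$. We call the corresponding solution $f_S$. It depends continuously on $S$. Its steepest point has $\cos\vartheta=1-2s$, so its maximal slope tends to infinity as $\sqrt{S/A}\to\beta_*$.

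The operator $D_f\Phi(f_S,0,S)$ is a regular differential operator of second order, so it is Fredholm of index zero. The even solutions on $\R$ of the linearized equation are the multiples of $\pa_af$. Differentiating $f'(\mathcal T(a)/2;a)=0$, we get
\[
\pa_af'(\pi)=-\tfrac12f_S''(\pi)\,\mathcal T'(a)\ne0.
\]
The derivative of an even $2\pi$-periodic function vanishes at $\pi$. So the kernel is trivial and the operator is invertible.

\subsection{Step 3}

The implicit function theorem now gives zeros $f=f_S+O(\ep)$ of $\Phi$ in $H^2$, uniformly for $\sqrt{S/A}\in K$. We take $\ep=1/k$. Since $f_S$ decreases on $(0,\pi)$, its first Fourier coefficient is positive. The same holds for $f$ when $k$ is large, so $h$ has minimal period $2\pi/k$. In particular, different values of $k$ give non-congruent patterns. Also $\|h'\|_{L^\infty}=\|f_S'\|_{L^\infty}+O(1/k)$. Letting $K$ exhaust $(1,\beta_*)$, we obtain the last two claims. \qed

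\section{Existence of rotating patterns}\label{secrot}

We prove Theorem \ref{thmrot} by making the modes $k$ and $2k$ critical at the same time. It is well known that such a resonance produces traveling waves in systems with $O(2)$ symmetry, provided that the two quadratic coefficients have opposite signs \cite{AGH}. We compute these coefficients and give the short argument.

\subsection{Step 1}

We work with $2\pi/k$-periodic functions, without parity, near $A=A_k^*$ and $\sigma=1/(3k^3)$. At this point $\sigma=\sigma_k$ and, by \eqref{l2k}, $\lambda_k=\lambda_{2k}=0$. Moreover $\lambda_0=-2$, and $\lambda_{jk}<0$ for $j\ge3$ by strict concavity. The kernel of $L$ therefore consists of the functions
\[
h=\Re\big(z_1e^{ik\theta}+z_2e^{2ik\theta}\big).
\]
By symmetry, the components in this kernel of the quadratic part of $F(h)$ are $p_1\bar z_1z_2$ and $-p_2z_1^2$, with $p_1,p_2\in\R$.

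Equations \eqref{evol} and \eqref{Psi} give $M(h)\Pi(e^{2h}F(h))=-\Psi(h)$. So, on the kernel, the quadratic part of $\Pi F$ is $-\Lambda$ applied to that of $\Psi$. We read the latter from \eqref{second} and from the terms of \eqref{third} that contain $b$:
\begin{align*}
p_1&=-k\Big(\frac2k-2A-\frac{\sigma(7k^2-1)}2\Big)=\frac{5B_*-4}2,\\
p_2&=2k\Big(\frac1{2k}-\frac{\sigma(k^2-1)}4\Big)=\frac{4-B_*}2.
\end{align*}
Both numbers are positive, since $2<B_*<7/3$.

\subsection{Step 2}

We have to solve $F(h)+ch'=0$ in $H^5$. The affine map $(A,\sigma)\mapsto(\lambda_k,\lambda_{2k})$ has determinant $-6k^4$, so we may use $\lambda_k$ and $\lambda_{2k}$ as parameters. The implicit function theorem determines the component of $h$ orthogonal to the kernel. It is analytic in all the variables and of size $O(|z|^2)$. There remain the analytic equations
\[
(\lambda_k+ikc)z_1+p_1\bar z_1z_2=R_1,\qquad(\lambda_{2k}+2ikc)z_2-p_2z_1^2=R_2,
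\]
with $|R_j|\le C|z|^2(|z|+|\lambda_k|+|\lambda_{2k}|+|c|)$. We substitute
\[
z_1=\ep,\quad z_2=i\ep r,\quad\lambda_k=\ep l_1,\quad\lambda_{2k}=\ep l_2,\quad kc=\ep\varpi,
\]
with real unknowns $l_1,l_2,\varpi,r$, and we divide by $\ep^2$. The result is analytic in $\ep$ and has the form
\[
l_1+i(\varpi+p_1r)=O(\ep),\qquad-2\varpi r-p_2+irl_2=O(\ep).
\]
At $\ep=0$ these four real equations have the solution
\[
l_1=l_2=0,\qquad r=\sqrt{\frac{p_2}{2p_1}},\qquad\varpi=-p_1r.
\]
The Jacobian determinant there has absolute value $4p_1r^2\ne0$. So the solution persists for small $\ep$, with the stated expansions.

An axis of symmetry of the $k$-fold domain $\Omega_0$ would pass through the origin, so $h$ would be even about some point. Then $F(h)$ would be even and $ch'$ odd, which forces $ch'=0$. This is false. \qed

\section{Existence in three dimensions}\label{sec3d}

We turn to Theorem \ref{thm3d}. Let $\pa\Omega_0=\{(1+h(\omega))\omega:\omega\in S^2\}$, with $h$ small in $C^{4,1/2}(S^2)$. Let $\phi$ be the bounded harmonic function outside $\Omega_0$ with boundary values $\sigma\kappa$ and flux $4\pi$. Setting $\varphi=(J/\ell)\phi(x/\ell)$, we see that $\ell(t)\Omega_0$ solves \eqref{3d} if and only if
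\[
\mathcal F(h,\sigma):=(\pa_\nu\phi-x\cdot\nu)\big|_{x=(1+h(\omega))\omega}=0.
\]

\subsection{Step 1}

The map $\mathcal F$ is analytic with values in $C^{1,1/2}(S^2)$. To see this, write $\phi=\phi_0+\phi_\infty(1-\phi_1)$, where $\phi_0$ and $\phi_1$ are harmonic, vanish at infinity, and have boundary values $\sigma\kappa$ and $1$. The constant $\phi_\infty$ is fixed by the flux, since the flux of $\phi_1$ is not zero.

The Kelvin transform turns the problems for $\phi_0$ and $\phi_1$ into Dirichlet problems in $\{r\omega:0\le r<(1+h(\omega))^{-1}\}$. We pull them back to the unit ball by $r\omega\mapsto r\omega/(1+\chi(r)h(\omega))$, where $\chi$ is smooth, vanishes near $0$, and equals $1$ near $1$. The coefficients and the data are then analytic in $h$. At $h=0$ the operator is the Laplacian, whose Dirichlet problem is an isomorphism in $C^{2,1/2}$. So the solutions are analytic in $h$.

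\subsection{Step 2}

For $h=0$ we have $\phi=\text{const}-1/|x|$ and $\mathcal F=0$. Let $Y_j$ be a spherical harmonic of degree $j\ge1$. In the direction $h=Y_j$, the variation of $\kappa$ is $(j-1)(j+2)Y_j$. Hence the variation of $\phi$ is $[\sigma(j-1)(j+2)-1]\,|x|^{-j-1}Y_j$, and
\[
D_h\mathcal F(0,\sigma)Y_j=\big[j-2-\sigma(j-1)(j+1)(j+2)\big]Y_j.
\]
On constants the eigenvalue is $-3$.

Let $\mathcal D:C^{2,1/2}\to C^{1,1/2}$ be the exterior Dirichlet-to-Neumann isomorphism, which has eigenvalues $j+1$. Then $D_h\mathcal F(0,\sigma)$ is a compact perturbation of the isomorphism $\sigma\mathcal D(\Delta_{S^2}-1)$. So it is Fredholm of index zero, also on $\mathcal G$-invariant functions.

The eigenvalues with $j\le2$ are negative. For $j\geq3$ the eigenvalue vanishes exactly when
\[
\frac1\sigma=j^2+4j+7+\frac{12}{j-2},
\]
and the right side is strictly increasing on the integers $j\geq3$. At the value of $\sigma$ in the theorem, the invariant kernel is therefore a line $\R Y_l$, and the range is its orthogonal complement. Since $\pa_\sigma D_h\mathcal F\,Y_l$ is a nonzero multiple of $Y_l$, the theorem of Crandall and Rabinowitz applies and gives solutions $h=aY_l+O(a^2)$.

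These surfaces are $C^2$-close to the unit sphere, hence strictly convex. They are not spheres, because the radial function of a nearby sphere contains, to first order, only harmonics of degrees $0$ and $1$. \qed

\section{Regularity of the patterns}\label{secreg}

\begin{prop}
Let $h\in H^2$ and $c\in\R$. If $h(\theta-c\tau)$ solves \eqref{contour} with $\sigma>0$, then $h\in C^\infty$.
\end{prop}

\begin{proof}
We start from $h\in C^{1,1/2}$. Suppose that $h\in C^{j,1/2}$ for some $j\ge1$. Then $n=e^{2h}(1-ch')-1$ belongs to $C^{j-1,1/2}$. By the Schauder estimates for the Neumann problem in a $C^{j,1/2}$ domain, $N(\pm h)n\in C^{j,1/2}$. So \eqref{contour} gives $\kappa(h)\in C^{j,1/2}$. By \eqref{kappa},
\[
h''=1+h'^2-e^h\kappa(h)(1+h'^2)^{3/2}\in C^{j-1,1/2}.
\]
Hence $h\in C^{j+1,1/2}$, and we conclude by induction.
\end{proof}

Finally, the solutions of Theorems \ref{thmexist} and \ref{thmrot} are small in $H^5\subset C^2$. By \eqref{kappa} their curvature is close to $1$, so they bound strictly convex domains. This completes the proofs of Theorems \ref{thmexist}, \ref{thmlarge} and \ref{thmrot}.

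\end{document}
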